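\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ba}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cel}{\mathrm{c}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{Cellularity of free products of Boolean algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

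\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of the theorem by which Shelah answered a problem of Monk:
\begin{quotation}
\noindent if {\em $\mu$ is singular strong limit and $2^\mu=\mu^+$,}

\noindent then {\em some $\mu^+$-cc Boolean algebra and some
$(2^{\cf(\mu)})^+$-Knaster Boolean algebra have a free product which is not
$\mu^+$-cc.}
\end{quotation}
The only tools are the pigeonhole principle and the $\Delta$-system lemma. The
second algebra is the completion of the poset of partial functions from $\mu$
to $2$ of size at most $\cf(\mu)$. We also recover Shelah's refinement under
approachability.
\end{abstract}

\section{Introduction}

\begin{notation}
\begin{enumerate}
\item Throughout, $\mu$ is a singular strong limit cardinal with
$2^\mu=\mu^+$. We put $\kappa=\cf(\mu)$ and $\lambda=\mu^+$.
\item If $a$ is a finite set of ordinals, then $a(0)<a(1)<\ldots$ are its
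elements.
\item For functions $p,q$ we write $p\perp q$ if $p\cup q$ is not a function.
\item $\ba_1*\ba_2$ is the free product of the Boolean algebras
$\ba_1,\ba_2$.
\end{enumerate}
\end{notation}

\begin{definition}
Let $\theta$ be a regular cardinal. A poset is {\em $\theta$-cc} if it has no
antichain (set of pairwise incompatible elements) of size $\theta$. It is
{\em $\theta$-Knaster} if each sequence of $\theta$ elements has a subsequence
of length $\theta$ with pairwise compatible terms. For a Boolean algebra $\ba$
these notions refer to $\ba\setminus\{\mathbf 0\}$, and the {\em cellularity}
$\cel(\ba)$ is the supremum of the sizes of the antichains.
\end{definition}

The following question is Problem 1 of \cite{M1}, \cite{M2}, as formulated in
\cite{Sh575}. For related results see the survey \cite{M3}.

\begin{problem}[Monk]
Can a Boolean algebra $\ba_1$ of singular cellularity $\mu$ and an algebra
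$\ba_2$ with $\cel(\ba_2)\leq\theta$, where $\cf(\mu)<\theta<\mu$, satisfy
$\cel(\ba_1*\ba_2)>\mu$?
\end{problem}

Shelah \cite[4.4]{Sh575} showed that they can, by proving the theorem quoted
in the abstract (Theorem \ref{main} below). We know of no other proof. He
defines both algebras by generators and relations, using branches through a
tree whose nodes carry auxiliary algebras and ideals. To handle $n$-tuples he
builds a separate auxiliary algebra for each $n$, and proves a partition
theorem for Fubini products of Fubini products of ideals.

Our proof needs no tree, auxiliary algebras or ideals. We choose $\lambda$
partial functions, each giving opposite values to $\kappa$ pairs of ordinals
which the earlier data cannot tell apart. A family of $n$-tuples is coded by a
single $n$-place relation on $\mu$, and the two members of each pair are
exchanged in this relation, one coordinate at a time. This exchange (Lemma
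\ref{swap}) replaces the partition theorem. The second algebra is a standard
one, whose Knaster property is immediate from the $\Delta$-system lemma. The
proof is complete at the end of Section 3.

\begin{remark}
Several ingredients come from earlier work. Posets of finite homogeneous sets,
with the diagonal as an antichain in the product, go back to Laver and Galvin
\cite{Ga}. The following ideas are from \cite{Sh575} (we use the numbering of
the arXiv version):
\begin{itemize}
\item building on differences of two free generators (3.1), which correspond
to our pairs with opposite values;
\item diagonalizing against $\mu$ demands in $\kappa$ small portions (2.8),
with whole earlier sequences allowed as parameters (2.9, 5.1);
\item treating later members of a tuple at lower levels (1.5, 5.4).
\end{itemize}
Shelah develops such Luzin-like sequences further in \cite{Sh620}. Finding two
points of the same type by counting is a classical device; compare
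\cite[1.2]{Sh575}. What we contribute is the direct argument of Sections 2 and
3. No result of these papers is used in it.
\end{remark}

\section{Preliminaries: posets and $\Delta$-systems}

We use the following textbook facts; see \cite[II.3.3, II.1.6]{Ku} and
\cite[\S11]{Ko}.

\begin{fact}\label{facts}
\begin{enumerate}
\item Each poset $\p$ maps onto a dense subset of its completion $\RO(\p)$, by
a map preserving compatibility and incompatibility. In the same way
$\q\times\p$ maps onto a dense subset of $\RO(\q)*\RO(\p)$. So sizes of
antichains and the Knaster property may be computed in the posets.
\item ($\Delta$-system lemma.) Let $\sigma<\theta$ be infinite cardinals, with
$\theta$ regular and $|\alpha|^{<\sigma}<\theta$ for all $\alpha<\theta$. Then
each sequence of $\theta$ sets of size $<\sigma$ has a subsequence of length
$\theta$ in which any two terms have the same intersection (the {\em root}).
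\end{enumerate}
\end{fact}

\begin{definition}
$\p$ is the set of partial functions from $\mu$ to $2$ of size at most
$\kappa$, ordered by reverse inclusion. Thus $p,q\in\p$ are incompatible
exactly when $p\perp q$.
\end{definition}

\begin{proposition}\label{knaster}
$\p$ is $(2^\chi)^+$-Knaster for every cardinal $\chi\geq\kappa$.
\end{proposition}

\begin{proof}
Take $(2^\chi)^+$ conditions. As $(2^\chi)^\kappa=2^\chi$, we may assume that
their domains form a $\Delta$-system. There are at most $2^\kappa$ functions
from the root to $2$, so $(2^\chi)^+$ of the conditions agree on the root.
These are pairwise compatible.
\end{proof}

\section{Sequences of twins}

\begin{definition}
Let $R$ be a set of finite sequences from $\mu$, and let $D\subseteq\mu$.
Ordinals $x,y<\mu$ are {\em $R$-twins over $D$} if for all finite sequences
$\nu,\rho$ from $D$,
\[\nu\conc\langle x\rangle\conc\rho\in R\quad\Longleftrightarrow\quad
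\nu\conc\langle y\rangle\conc\rho\in R.\]
For infinite $D$ this is an equivalence relation with at most $2^{|D|}$
classes.
\end{definition}

\begin{construction}\label{constr}
Using the assumptions on $\mu$, fix:
\begin{description}
\item[(a)] an increasing sequence of cardinals
$\langle\mu_i:i<\kappa\rangle$ with limit $\mu$, such that $\kappa\leq\mu_0$
and $2^{\mu_i}<\mu_{i+1}$;
\item[(b)] a list $\langle R_\xi:\xi<\lambda\rangle$ of all sets of finite
sequences from $\mu$;
\item[(c)] for each $\beta<\lambda$, a $\subseteq$-increasing sequence
$\langle A^\beta_i:i<\kappa\rangle$ with union $\beta$, such that
$|A^\beta_i|\leq\mu_i$.
\end{description}
By induction on $\beta<\lambda$ we choose sets
$X_\beta=\{x^\beta_i:i<\kappa\}$ and $Y_\beta=\{y^\beta_i:i<\kappa\}$. At
stage $\beta$, for each $i<\kappa$ let
\[D^\beta_i=\mu_i\cup\bigcup\{X_\alpha\cup Y_\alpha:\alpha\in A^\beta_i\},\]
a set of size $\mu_i$. Pick $x^\beta_i<y^\beta_i$ in the interval
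$[\mu_i,\mu_{i+1})$ so that
\[x^\beta_i,\,y^\beta_i\ \text{ are $R_\xi$-twins over $D^\beta_i$ for every }
\xi\in A^\beta_i.\tag{$*$}\]
This is possible because the interval has $\mu_{i+1}$ points, while the
intersection of these equivalence relations has at most
$(2^{\mu_i})^{\mu_i}=2^{\mu_i}<\mu_{i+1}$ classes.

The intervals are pairwise disjoint, so $X_\beta\cap Y_\beta=\emptyset$. Let
$p_\beta\in\p$ be the function which is $0$ on $X_\beta$ and $1$ on $Y_\beta$.
\end{construction}

\begin{lemma}\label{swap}
Let $0<n<\omega$ and $\xi<\alpha_0<\ldots<\alpha_{n-1}<\lambda$. If $R_\xi$
includes $\prod_{\ell<n}X_{\alpha_\ell}$, then $R_\xi$ meets
$\prod_{\ell<n}Y_{\alpha_\ell}$.
\end{lemma}

\begin{proof}
Take $j<\kappa$ so large that
$\{\xi,\alpha_0,\ldots,\alpha_{\ell-1}\}\subseteq A^{\alpha_\ell}_j$ for each
$\ell<n$. Choose {\em decreasing} levels
$\kappa>i_0>i_1>\ldots>i_{n-1}\geq j$, and put
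\[x_\ell=x^{\alpha_\ell}_{i_\ell},\qquad y_\ell=y^{\alpha_\ell}_{i_\ell},
\qquad D_\ell=D^{\alpha_\ell}_{i_\ell}.\]
Then $x_k,y_k\in D_\ell$ whenever $k\neq\ell$:
\begin{itemize}
\item if $k<\ell$, because $\alpha_k\in A^{\alpha_\ell}_{i_\ell}$;
\item if $k>\ell$, because $x_k,y_k<\mu_{i_k+1}\leq\mu_{i_\ell}$.
\end{itemize}
By $(*)$, the ordinals $x_\ell,y_\ell$ are $R_\xi$-twins over $D_\ell$. So in
the sequence $\langle x_0,\ldots,x_{n-1}\rangle\in R_\xi$ we may replace $x_0$
by $y_0$, then $x_1$ by $y_1$, and so on, without leaving $R_\xi$. Hence
$\langle y_0,\ldots,y_{n-1}\rangle\in R_\xi$.
\end{proof}

\begin{conclusion}\label{diag}
Let $0<n<\omega$ and let $\F$ be a family of $\lambda$ pairwise disjoint
$n$-element subsets of $\lambda$. Then there are distinct $a,b\in\F$ such that
$p_{a(\ell)}\perp p_{b(\ell)}$ for all $\ell<n$.
\end{conclusion}

\begin{proof}
Find $\xi<\lambda$ with
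\[R_\xi=\bigcup_{a\in\F}\ \prod_{\ell<n}X_{a(\ell)}.\]
At most $\mu$ members of $\F$ meet $\xi+1$, so some $b\in\F$ has $b(0)>\xi$.
By \ref{swap}, $\prod_{\ell<n}Y_{b(\ell)}$ meets $R_\xi$, hence it meets
$\prod_{\ell<n}X_{a(\ell)}$ for some $a\in\F$. Thus
$X_{a(\ell)}\cap Y_{b(\ell)}\neq\emptyset$ for each $\ell<n$. This gives
$p_{a(\ell)}\perp p_{b(\ell)}$, and in particular $a\neq b$.
\end{proof}

\section{The main result}

\begin{definition}
$\q$ is the set of finite $a\subseteq\lambda$ such that
$p_\alpha\perp p_\beta$ for all distinct $\alpha,\beta\in a$, ordered by
reverse inclusion. Thus $a,b\in\q$ are compatible exactly when $a\cup b\in\q$.
\end{definition}

\begin{lemma}\label{cc}
$\q$ is $\lambda$-cc.
\end{lemma}

\begin{proof}
Let $\F\subseteq\q$ have size $\lambda$. We may assume that $\F$ is a
$\Delta$-system of sets of equal size, with root $r$. Members $a,b$ of $\F$
are compatible if $a\setminus r$ and $b\setminus r$ are. So, removing the
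root, we may assume that $\F$ consists of pairwise disjoint sets of some size
$n>0$.

For $a\in\F$ the functions $p_{a(0)},\ldots,p_{a(n-1)}$ are pairwise
incompatible, so they have pairwise incompatible {\em finite} restrictions
$s_0,\ldots,s_{n-1}$. There are only $\mu$ possibilities for
$\langle s_\ell:\ell<n\rangle$, so we may assume that it is the same for all
$a\in\F$. Then
\[p_{a(k)}\perp p_{b(\ell)}\qquad\text{for all }a,b\in\F\text{ and distinct }
k,\ell<n.\]
By \ref{diag} there are distinct $a,b\in\F$ for which this holds also when
$k=\ell$. Then $a\cup b\in\q$, so $\F$ is not an antichain.
\end{proof}

\begin{theorem}[Shelah]\label{main}
Let $\mu$ be a singular strong limit cardinal with $2^\mu=\mu^+$, and let
$\theta=(2^{\cf(\mu)})^+$. There are Boolean algebras $\ba_1,\ba_2$ such that
$\ba_1$ is $\mu^+$-cc, $\ba_2$ is $\theta$-Knaster, and $\ba_1*\ba_2$ is not
$\mu^+$-cc. Moreover,
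\[\cel(\ba_1)=\mu,\qquad\cel(\ba_2)<\theta,\qquad\cel(\ba_1*\ba_2)=\mu^+.\]
\end{theorem}

\begin{proof}
Let $\ba_1=\RO(\q)$ and $\ba_2=\RO(\p)$; we use \ref{facts}(1). By \ref{cc},
$\ba_1$ is $\lambda$-cc, and by \ref{knaster}, $\ba_2$ is $\theta$-Knaster.
For $\alpha\neq\beta$, either $p_\alpha\perp p_\beta$, or else $\{\alpha\}$
and $\{\beta\}$ are incompatible in $\q$. So the pairs
$(\{\alpha\},p_\alpha)$, $\alpha<\lambda$, form an antichain in $\q\times\p$,
and $\ba_1*\ba_2$ is not $\lambda$-cc.

It remains to compute the cellularities. Since
$|\q\times\p|\leq\lambda\cdot\mu^\kappa=\lambda$, we have
$\cel(\ba_1*\ba_2)=\lambda$. The chain conditions give
$\cel(\ba_2)\leq2^\kappa<\theta$ and $\cel(\ba_1)\leq\mu$. Finally, for each
$i<\kappa$, Proposition \ref{knaster} gives a set of $(2^{\mu_i})^+$ indices
$\alpha$ with pairwise compatible $p_\alpha$. The corresponding singletons
form an antichain in $\q$, so $\cel(\ba_1)=\mu$.
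\end{proof}

\section{An improvement under approachability}

In \cite[5.15]{Sh575} the bound $(2^\kappa)^+$ is lowered to
$(2^{<\kappa})^+$, which is $\kappa^+$ under GCH, using an additional
hypothesis. We show that our construction gives this as well. The interleaving
argument in Claim \ref{free} is the usual one; compare \cite[5.14]{Sh575}.

Let $\theta=(2^{<\kappa})^+$. The hypothesis is
$\{\delta<\lambda:\cf(\delta)=\theta\}\in I[\lambda]$, that is:
\begin{description}
\item[$(\oplus)$] there are sets $c_\xi\in[\lambda]^{<\theta}$ (for
$\xi<\lambda$) and a club $E\subseteq\lambda$ such that each $\delta\in E$ of
cofinality $\theta$ has a cofinal subset $C$ of order type $\theta$, all of
whose proper initial segments belong to $\{c_\xi:\xi<\delta\}$.
\end{description}

\begin{theorem}[Shelah]
Assume $(\oplus)$. Then some $\lambda$-cc Boolean algebra and some
$(2^{<\kappa})^+$-Knaster Boolean algebra have a free product which is not
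$\lambda$-cc.
\end{theorem}

\begin{proof}
We make the choices in \ref{constr} with more care. Take all $\mu_i$ regular,
with $\mu_0\geq\theta$. Replace $A^\beta_i$ by
$A^\beta_i\cup\bigcup\{c_\xi\cap\beta:\xi\in A^\beta_i\}$. This preserves (c),
and now for $\xi<\beta$ we have $c_\xi\cap\beta\subseteq A^\beta_i$ for all
large $i$. Pick $x^\beta_i,y^\beta_i$ above $\sup(D^\beta_i\cap\mu_{i+1})$;
there are still $\mu_{i+1}$ points to choose from. Then
\[\alpha\in A^\beta_i\quad\Longrightarrow\quad y^\alpha_i<x^\beta_i.
\tag{$**$}\]

\begin{claim}\label{free}
For each $W\in[E]^\theta$ there are $W'\in[W]^\theta$ and $j<\kappa$ such that
the sets $\dom(p_\beta)\setminus\mu_j$, $\beta\in W'$, are pairwise disjoint.
\end{claim}

\noindent{\em Why?}\quad We may assume that $W$ has order type $\theta$. Let
$C$ be given by $(\oplus)$ for $\delta=\sup(W)\in E$. By induction on
$\varepsilon<\theta$ choose
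$\xi_\varepsilon<\beta_\varepsilon<\gamma_\varepsilon<\delta$ with
$\beta_\varepsilon\in W$, $\gamma_\varepsilon\in C$ and
\[\{\gamma_\zeta:\zeta<\varepsilon\}\subseteq
c_{\xi_\varepsilon}\cap\beta_\varepsilon.\]
This is possible as the set on the left lies in a proper initial segment of
$C$. Since $\theta>\kappa$ is regular, there is $j<\kappa$ such that for
$\theta$ many $\varepsilon$ we have both
$c_{\xi_\varepsilon}\cap\beta_\varepsilon\subseteq A^{\beta_\varepsilon}_j$
and $\beta_\varepsilon\in A^{\gamma_\varepsilon}_j$. For two such indices
$\zeta<\varepsilon$ and any $i\geq j$, $(**)$ gives
\[y^{\beta_\zeta}_i<x^{\gamma_\zeta}_i<y^{\gamma_\zeta}_i<
x^{\beta_\varepsilon}_i.\]
So the corresponding $\beta_\varepsilon$ form the required $W'$.
\medskip

Let $\p'\subseteq\p$ consist of those unions $\bigcup_{\alpha\in a}p_\alpha$,
for finite $a\subseteq E$, which are functions. Incompatibility in $\p'$ is
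again $\perp$. The poset $\q$ is $\lambda$-cc by \ref{cc}, and the pairs
$(\{\alpha\},p_\alpha)$, $\alpha\in E$, form an antichain in $\q\times\p'$. So
it suffices to show that $\p'$ is $\theta$-Knaster.

Let $q_\varepsilon=\bigcup_{\alpha\in a_\varepsilon}p_\alpha\in\p'$ for
$\varepsilon<\theta$. Passing to a $\Delta$-system and removing its root, as
in \ref{cc}, we may assume that the $a_\varepsilon$ are pairwise disjoint and
of the same size $n$. After $n$ applications of \ref{free} we may assume that
there is $j<\kappa$ such that, for each fixed $\ell<n$, the sets
$\dom(p_{a_\varepsilon(\ell)})\setminus\mu_j$ are pairwise disjoint. Then each
ordinal lies in at most $n$ of the sets $\dom(q_\varepsilon)\setminus\mu_j$,
so each of these sets meets at most $\kappa$ others. As $\theta>\kappa$ is
regular, we may assume that they are pairwise disjoint.

Finally, each $q_\varepsilon\restriction\mu_j$ has size $<\kappa$, and
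$(2^{<\kappa})^{<\kappa}=2^{<\kappa}$ because $\kappa$ is regular. By the
$\Delta$-system argument of \ref{knaster}, $\theta$ of these restrictions are
pairwise compatible. So are the corresponding $q_\varepsilon$.
\end{proof}

\end{document}
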